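# A short proof of the spatial Itô–Stratonovich correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Maas proved that non-conservative spatial discretizations of Burgers-type systems with space–time white noise converge, at rate $\frac18-\kappa$, to an equation with an extra drift. We give a short proof of their theorem. Besides standard linear estimates, it consists of one Taylor expansion, one variance computation and one Gronwall argument. It needs no frequency cut-offs, intermediate equations or rough paths, and under the original hypotheses it gives the optimal rate $\frac12-\kappa$.

## 1. Introduction

This note concerns spatial discretizations of the system

$$\partial_t u=\nu\,\partial_x^2u+F(u)+\nabla G(u)\,\partial_xu+\xi \tag{1.1}$$

on the circle $\mathbf T=\mathbf R/2\pi\mathbf Z$. The unknown takes values in $\mathbf R^n$, the viscosity $\nu$ is positive, $F,G\in\mathcal C^3(\mathbf R^n;\mathbf R^n)$, and $\xi$ is an $\mathbf R^n$-valued space–time white noise. The transport term is understood as $\partial_xG(u)$.

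Solutions of (1.1) have nonzero quadratic variation in $x$, so their difference quotients need not obey the chain rule in the limit. For example, if $\partial_xu$ is replaced by $\varepsilon^{-1}(u(x+\varepsilon)-u(x))$, the limit as $\varepsilon\to0$ solves (1.1) with $F-\frac1{4\nu}\Delta G$ in place of $F$. This effect was predicted by Hairer and Voss [5]. Hairer and Maas [2] proved it for a large class of schemes, with rate $\frac18-\kappa$ in the uniform norm.

Two later proofs use controlled rough paths. Hairer, Maas and Weber [3] obtain the rate $\frac16-\kappa$, also for multiplicative noise. They require one more derivative of $G$ and a bounded variation condition on the symbol of the approximate semigroup. Hairer and Matetski [4] use iterated integrals of arbitrarily high order to reach $\frac12-\kappa$, for smooth $G$ and under further conditions on the scheme. Both works also treat nonlinearities that are not gradients, which we do not. Our purpose is to show that the theorem of [2] has a direct proof, and that this proof already gives the best rate.

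### 1.1. Statement of the main result

As in [2], the approximating equations are

$$\partial_tu_\varepsilon=\nu\Delta_\varepsilon u_\varepsilon+F(u_\varepsilon)+\nabla G(u_\varepsilon)D_\varepsilon u_\varepsilon+Q_\varepsilon\xi,\qquad \varepsilon\in(0,1]. \tag{1.2}$$

Here $\Delta_\varepsilon$ and $Q_\varepsilon$ are the Fourier multipliers with symbols $-k^2f(\varepsilon|k|)$ and $h(\varepsilon|k|)$, and

$$D_\varepsilon u(x)=\frac1\varepsilon\int_{\mathbf R}u(x+\varepsilon y)\,\mu(dy).$$

**Assumption 1.1.** For some $q\in(0,1]$, the function $f$ maps $[0,\infty)$ into $[q,\infty]$. Moreover $f(0)=1$ and $f(r)=1+O(r)$ as $r\to0$.

**Assumption 1.2.** The signed Borel measure $\mu$ satisfies

$$\int(1+y^2)\,|\mu|(dy)<\infty,\qquad\mu(\mathbf R)=0,\qquad\int y\,\mu(dy)=1.$$

**Assumption 1.3.** The function $h:[0,\infty)\to\mathbf R$ is bounded, $h(0)=1$, and $h(r)=1+O(r)$ as $r\to0$. The total variation of $h^2/f$ is finite.

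These conditions are implied by those of [2], which ask in addition for a fourth moment of $|\mu|$ and for second-order agreement of $f$ and $h$ with $1$ at the origin. In particular, they cover the finite difference and Galerkin schemes listed there.

The limiting equation is

$$\partial_t\bar u=\nu\,\partial_x^2\bar u+F(\bar u)-\Lambda\Delta G(\bar u)+\partial_xG(\bar u)+\xi, \tag{1.3}$$

where $\Delta$ is the Laplacian on $\mathbf R^n$ and

$$\Lambda=\int_{\mathbf R}\Lambda_y\,\mu(dy),\qquad \Lambda_y=\frac1{2\pi\nu}\int_0^\infty\frac{(1-\cos yr)\,h(r)^2}{r^2f(r)}\,dr. \tag{1.4}$$

The constant $\Lambda$ is finite because $0\le\Lambda_y\le C|y|$. Let $\tau_*\in(0,\infty]$ be the blow-up time of $\bar u$ in $L^\infty$.

**Theorem 1.4.** *Let $u_\varepsilon$ and $\bar u$ have the initial conditions of [2], recalled in Section 2. There are stopping times $\tau_\varepsilon<\tau_*$, converging almost surely to $\tau_*$, such that for every $\kappa>0$,*

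$$\lim_{\varepsilon\to0}\mathbb P\Big(\sup_{t\le\tau_\varepsilon}\|u_\varepsilon(t)-\bar u(t)\|_{L^\infty}>\varepsilon^{1/2-\kappa}\Big)=0.$$

Here and below, such a supremum is taken to be infinite if $u_\varepsilon$ does not exist on the whole time interval. Theorem 1.4 contains [2, Theorem 1.6], where the exponent is $\frac18-\kappa$.

**Remark 1.5.** The exponent $\frac12$ cannot be increased. For the finite difference and Galerkin schemes, $h$ vanishes on $[\pi,\infty)$. Each component of $u_\varepsilon(0,x)-\bar u(0,x)$ is then a centred Gaussian variable of variance at least $\frac1{4\pi}\sum_{|k|\ge\pi/\varepsilon}(1+\nu k^2)^{-1}\ge c\,\varepsilon$.

Section 2 states a refined form of the theorem and reduces it to the results of the later sections. Section 3 contains the deterministic estimates, the main one being Proposition 3.3. Section 4 contains the Gaussian estimates, and Section 5 the Gronwall argument.

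## 2. Proof of the main result

We write $\hat w(k)=(2\pi)^{-1/2}\int_{\mathbf T}w(x)e^{-ikx}dx$, $\langle k\rangle=(1+k^2)^{1/2}$ and $\delta_zw=w(\cdot+z)-w$. The norms of $H^s$ and $\mathcal C^\beta$ are

$$\|w\|_s^2=\sum_{k\in\mathbf Z}\langle k\rangle^{2s}|\hat w(k)|^2,\qquad \|w\|_{\mathcal C^\beta}=\|w\|_{L^\infty}+\sup_{z\ne0}|z|^{-\beta}\|\delta_zw\|_{L^\infty}.$$

All exponents are determined by one parameter $\theta\in(0,\frac12)$, which will be the rate of convergence:

$$\beta=\frac{1+\theta}3,\qquad\alpha=\beta+\frac12,\qquad\eta=\frac{1+\alpha}2,\qquad p=\frac2{1-\eta}. \tag{2.1}$$

They satisfy

$$\theta<\beta<\tfrac12,\qquad \tfrac34\vee2\beta<\alpha<1,\qquad\alpha+\theta<\tfrac32,\qquad \eta<\frac{\eta p}{p-1}<1.$$

Constants implicit in $\lesssim$ may depend on $\theta$ and on the data $n,\nu,F,G,f,h,\mu$, but not on $\varepsilon$. Further dependence is shown by a subscript, as in $C_M$.

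Let $S(t)$ and $S_\varepsilon(t)$ be the multipliers with symbols $e^{-t\lambda_k}$ and $e^{-t\lambda_k^\varepsilon}$, where

$$\lambda_k=1+\nu k^2,\qquad\lambda_k^\varepsilon=1+\nu k^2f(\varepsilon|k|).$$

We set $e^{-\infty}=0$ and $S_\varepsilon(0)=I$, and write $(S*w)(t)=\int_0^tS(t-s)w(s)\,ds$. Let $W$ be a two-sided cylindrical Wiener process on $L^2(\mathbf T;\mathbf R^n)$ with $\xi=\partial_tW$, and put

$$\psi(t)=\int_{-\infty}^tS(t-s)\,dW(s),\qquad\psi_\varepsilon(t)=\int_{-\infty}^tS_\varepsilon(t-s)Q_\varepsilon\,dW(s).$$

Both fields have continuous versions by Proposition 4.2. The two nonlinearities are

$$N(u)=u+F(u)-\Lambda\Delta G(u)+\partial_xG(u),\qquad N_\varepsilon(u)=u+F(u)+\nabla G(u)D_\varepsilon u.$$

The term $u$ offsets the mass in the semigroups. (It is omitted in the mild equations of [2], which amounts to replacing $F(u)$ by $F(u)-u$.)

As in [2], we fix $v_0\in\bigcap_{s<3/2}H^s$ and start from $\bar u(0)=\psi(0)+v_0$ and $u_\varepsilon(0)=\psi_\varepsilon(0)+v_0$. The function $v_0$ may be random, provided it is measurable at time $0$. The mild forms of (1.3) and (1.2) are

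$$\begin{aligned}\bar u&=\psi+\bar v,&\bar v&=Sv_0+S*N(\bar u),\\ u_\varepsilon&=\psi_\varepsilon+v_\varepsilon,& v_\varepsilon&=S_\varepsilon v_0+S_\varepsilon*N_\varepsilon(u_\varepsilon).\end{aligned} \tag{2.2}$$

These equations are solved pathwise. Since $F$, $G$ and $\Delta G$ are locally Lipschitz,

$$\|N(u)-N(u')\|_{-1}\le C_M\|u-u'\|_{L^\infty}\qquad\text{if }\|u\|_{L^\infty},\|u'\|_{L^\infty}\le M. \tag{2.3}$$

The same holds for $N_\varepsilon$, with a constant depending on $\varepsilon$. By (3.2) below, both semigroups map $H^{-1}$ to $H^\alpha\subset L^\infty$ with norm $\lesssim t^{-\eta}$, which is integrable at $0$. Picard iteration therefore gives unique maximal adapted solutions, and the convolution terms in (2.2) are continuous in time with values in $H^\alpha$.

The same bounds show that $\bar v$ and $v_\varepsilon$ stay bounded in $H^\alpha$ on finite intervals on which they are bounded in $L^\infty$. Hence each solution exists until it becomes unbounded in $L^\infty$, and it does not depend on $\theta$.

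The refined statement is the following.

**Theorem 2.1.** *There are stopping times $\tau_\varepsilon<\tau_*$, converging almost surely to $\tau_*$, with the following property. For every $\kappa>0$, with probability tending to $1$ as $\varepsilon\to0$,*

$$\sup_{t\le\tau_\varepsilon}\Big(\|v_\varepsilon(t)-\bar v(t)\|_{3/4}+\|\psi_\varepsilon(t)-\psi(t)\|_{L^\infty}\Big)\le\varepsilon^{1/2-\kappa}. \tag{2.4}$$

*If $\Pi$ is the projection onto the frequencies $|k|\le\varepsilon^{-1/3}$, then also, with probability tending to $1$,*

$$\begin{aligned}\sup_{t\le\tau_\varepsilon}\|(v_\varepsilon+\Pi\psi_\varepsilon)(t)-(\bar v+\Pi\psi)(t)\|_{3/4}&\le\varepsilon^{1/4-\kappa},\\ \sup_{t\le\tau_\varepsilon}\|(I-\Pi)(\psi_\varepsilon-\psi)(t)\|_{L^\infty}&\le\varepsilon^{1/2-\kappa}.\end{aligned} \tag{2.5}$$

Theorem 1.4 follows from (2.4), since $H^{3/4}\subset L^\infty$ and $\kappa$ is arbitrary. We include (2.5) only to recover the two additional bounds of [2, Theorem 2.2], whose exponents are $\frac18-\kappa$ and $\frac12-\kappa$.

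The correction term is produced by the discrete quadratic variation

$$\Xi_\varepsilon(\phi)=\frac1{2\varepsilon}\int_{\mathbf R}\delta_{\varepsilon y}\phi\otimes\delta_{\varepsilon y}\phi\;\mu(dy).$$

We measure its deviation from $\Lambda I$ by

$$\mathcal E_\varepsilon(t)=\|\Xi_\varepsilon(\psi_\varepsilon(t))-\Lambda I\|_{-\theta}.$$

**Remark 2.2.** Subtracting the stochastic convolution is classical; see [1]. The second-order expansion of $D_\varepsilon G(u)$, the quantity $\Xi_\varepsilon$, the use of the second Wiener chaos and the Riemann sum argument that identifies $\Lambda$ all come from [2]. It was observed in [3] that the Hölder regularity of the solution removes the need for a high-frequency cut-off. The idea of measuring the fluctuations of the correction term at a regularity just above $-\frac12$ is also taken from the rough path proofs; see [3, Section 4] and [4].

The proof in [2] uses two frequency cut-offs and passes through four intermediate equations. Those in [3, 4] construct rough path lifts and prove convergence of rough integrals. We avoid all of this for three reasons.

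1. We compare $N_\varepsilon$ with $N$ at the *same* function $u_\varepsilon$, by a deterministic bound that is uniform over $v_\varepsilon$ in a ball of $H^\alpha$. The only stability estimate needed is then (2.3), for the limiting nonlinearity.
2. The matrix $\Xi_\varepsilon(\psi_\varepsilon)-\Lambda I$ is small in $H^{-\theta}$, so it can be multiplied directly by $D^2G(u_\varepsilon)\in\mathcal C^\beta$. Hölder norms are used to control the nonlinearity, but the semigroups act only on Sobolev spaces, where their bounds can be read off from the symbols.
3. The quantity $\mathcal E_\varepsilon$ appears only under a time integral. It therefore suffices to estimate it at a fixed time.

*Proof of Theorem 2.1.* For $T<\tau_*$, set

$$\begin{aligned}M_\varepsilon(T)={}&T+\|v_0\|_{\alpha+\theta}+\sup_{t\le T}\|\bar u(t)\|_{L^\infty}+\varepsilon^{-\theta}\|\mathcal E_\varepsilon\|_{L^p(0,T)}\\&+\sup_{t\le T}\Big(\|\psi(t)\|_{\mathcal C^\beta}+\|\psi_\varepsilon(t)\|_{\mathcal C^\beta}+\varepsilon^{-\theta}\|\psi_\varepsilon(t)-\psi(t)\|_{L^\infty}\Big).\end{aligned} \tag{2.6}$$

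For integers $K\ge1$, let $\tau^K=K\wedge\inf\{t:\|\bar u(t)\|_{L^\infty}\ge K\}$. These stopping times are smaller than $\tau_*$ and increase to it.

Fix $K$ and choose $\theta\in(0,\frac12)$ with $\theta>\frac12-\frac1K$. At $T=\tau^K$, the first three terms of (2.6) are almost surely finite and do not depend on $\varepsilon$. Since $\tau^K\le K$, the other two have expectations bounded uniformly in $\varepsilon$, by Propositions 4.2 and 4.3 and Fubini's theorem. Hence

$$\lim_{M\to\infty}\sup_{\varepsilon\le1}\mathbb P\big(M_\varepsilon(\tau^K)>M\big)=0.$$

On the event $\{M_\varepsilon(\tau^K)\le M\}$, Proposition 5.1 gives, for $\varepsilon$ small enough in terms of $M$ and $K$,

$$\sup_{t\le\tau^K}\Big(\|v_\varepsilon(t)-\bar v(t)\|_{3/4}+\|\psi_\varepsilon(t)-\psi(t)\|_{L^\infty}\Big)\le C_M\,\varepsilon^\theta\le\varepsilon^{1/2-1/K}.$$

So there is $\varepsilon_K\in(0,1]$ such that, for all $\varepsilon\le\varepsilon_K$, this supremum exceeds $\varepsilon^{1/2-1/K}$ with probability at most $1/K$. We may assume that $\varepsilon_K$ decreases strictly to $0$. Define $\tau_\varepsilon=\tau^K$ for $\varepsilon_{K+1}<\varepsilon\le\varepsilon_K$, and $\tau_\varepsilon=0$ for $\varepsilon>\varepsilon_1$. Then $\tau_\varepsilon\to\tau_*$ almost surely, and (2.4) holds for every $\kappa>0$.

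Finally, (2.5) follows from (2.4), applied with $\kappa/2$, and the inequalities

$$\|\Pi w\|_{3/4}\lesssim\varepsilon^{-1/4}\|w\|_{L^\infty},\qquad\|\Pi w\|_{L^\infty}\lesssim\log(2/\varepsilon)\|w\|_{L^\infty}.$$

The first is a consequence of Parseval's identity, and the second of the logarithmic bound on the $L^1$ norm of the Dirichlet kernel. $\square$

## 3. Analytic tools

### 3.1. Embeddings and products

**Lemma 3.1.** *We have $\|w\|_\theta\lesssim\|w\|_{\mathcal C^\beta}\lesssim\|w\|_\alpha$. For $a\in\mathcal C^\beta$ and $b\in L^2$,*

$$\|ab\|_{-1}\lesssim\|a\|_{\mathcal C^\beta}\|b\|_{-\theta}.$$

*Proof.* By Parseval's identity and scaling, and since $0<\theta<\beta$,

$$\sum_k|k|^{2\theta}|\hat w(k)|^2=C\int_{\mathbf R}\frac{\|\delta_zw\|_0^2}{|z|^{1+2\theta}}\,dz\lesssim\|w\|^2_{\mathcal C^\beta}\int_{\mathbf R}\frac{1\wedge|z|^{2\beta}}{|z|^{1+2\theta}}\,dz\lesssim\|w\|_{\mathcal C^\beta}^2.$$

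The Cauchy–Schwarz inequality gives $\|w\|_{L^\infty}\lesssim\|w\|_\alpha$ and

$$\|\delta_zw\|_{L^\infty}^2\lesssim\|w\|_\alpha^2\sum_k\frac{1\wedge|kz|^2}{\langle k\rangle^{1+2\beta}}\lesssim|z|^{2\beta}\|w\|_\alpha^2.$$

This proves the two embeddings. Since $\mathcal C^\beta$ is an algebra and $\alpha<1$, they imply for $\varphi\in H^1$ that

$$\Big|\int ab\,\varphi\Big|\le\|b\|_{-\theta}\|a\varphi\|_\theta\lesssim\|b\|_{-\theta}\|a\|_{\mathcal C^\beta}\|\varphi\|_1.$$

The product estimate follows by duality. $\square$

### 3.2. Semigroup estimates

**Lemma 3.2.** *There is $c>0$ such that, for all $t>0$ and $k\in\mathbf Z$,*

$$|e^{-t\lambda_k^\varepsilon}-e^{-t\lambda_k}|\lesssim(1\wedge\varepsilon|k|)\,e^{-ct\langle k\rangle^2}. \tag{3.1}$$

*Moreover,*

$$\|S(t)w\|_\alpha+\|S_\varepsilon(t)w\|_\alpha\lesssim t^{-\eta}\|w\|_{-1}, \tag{3.2}$$

$$\|(S_\varepsilon(t)-S(t))w\|_\alpha\lesssim\varepsilon^\theta\min\big\{\|w\|_{\alpha+\theta},\ t^{-\eta}\|w\|_{\theta-1}\big\}. \tag{3.3}$$

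*Proof.* With $2c=1\wedge\nu q$, both $\lambda_k$ and $\lambda_k^\varepsilon$ are at least $2c\langle k\rangle^2$. Choose $r_0\in(0,1]$ such that $|f(r)-1|\lesssim r$ on $[0,r_0]$. If $\varepsilon|k|>r_0$, then (3.1) holds for each exponential separately. Otherwise $|\lambda_k^\varepsilon-\lambda_k|\lesssim\varepsilon|k|^3$, and the mean value theorem gives

$$|e^{-t\lambda_k^\varepsilon}-e^{-t\lambda_k}|\lesssim t\varepsilon|k|^3e^{-2ct\langle k\rangle^2}\lesssim\varepsilon|k|\,e^{-ct\langle k\rangle^2}.$$

The bounds (3.2) and (3.3) follow mode by mode, because $\langle k\rangle^{1+\alpha}e^{-ct\langle k\rangle^2}\lesssim t^{-\eta}$ and $1\wedge\varepsilon|k|\le\varepsilon^\theta\langle k\rangle^\theta$. $\square$

### 3.3. The gradient term

The next estimate is the main step of the proof.

**Proposition 3.3.** *Let $u=\phi+v$, where $\|\phi\|_{\mathcal C^\beta}\le M$ and $\|v\|_\alpha\le M$. Then*

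$$\|N_\varepsilon(u)-N(u)\|_{-1}\le C_M\big(\varepsilon^\theta+\|\Xi_\varepsilon(\phi)-\Lambda I\|_{-\theta}\big).$$

*Proof.* For a matrix $A$, write $D^2G:A=\sum_{i,j}A_{ij}\,\partial_i\partial_jG$, so that $D^2G:I=\Delta G$. By Lemma 3.1, and because $G\in\mathcal C^3$, the functions $u$, $G(u)$ and $D^2G(u)$ are bounded by $C_M$ in $\mathcal C^\beta$.

We claim that, for all $z\in\mathbf R$,

$$\delta_zG(u)=\nabla G(u)\,\delta_zu+\tfrac12D^2G(u):(\delta_z\phi\otimes\delta_z\phi)+R_z,\qquad\|R_z\|_0\le C_M|z|^{3\beta}. \tag{3.4}$$

With $\delta_zu\otimes\delta_zu$ in place of $\delta_z\phi\otimes\delta_z\phi$, this is Taylor's formula, whose remainder is at most $C_M|\delta_zu|^3\le C_M|z|^{3\beta}$. The difference of the two tensors is

$$\delta_zv\otimes\delta_zu+\delta_z\phi\otimes\delta_zv.$$

Since $|e^{ikz}-1|\le2|kz|^{2\beta}$ and $2\beta<\alpha$, we have $\|\delta_zv\|_0\le2M|z|^{2\beta}$. The other factor in each product is bounded pointwise by $C_M|z|^\beta$. This proves (3.4).

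Put $z=\varepsilon y$ in (3.4) and integrate against $\varepsilon^{-1}\mu(dy)$. As $\mu(\mathbf R)=0$ and $3\beta=1+\theta$, we obtain

$$D_\varepsilon G(u)=\nabla G(u)D_\varepsilon u+D^2G(u):\Xi_\varepsilon(\phi)+R,\qquad\|R\|_0\le C_M\varepsilon^\theta.$$

Therefore

$$N_\varepsilon(u)-N(u)=(D_\varepsilon-\partial_x)G(u)-D^2G(u):(\Xi_\varepsilon(\phi)-\Lambda I)-R.$$

By Lemma 3.1, the middle term has $H^{-1}$ norm at most $C_M\|\Xi_\varepsilon(\phi)-\Lambda I\|_{-\theta}$. By Assumption 1.2, the symbol of $D_\varepsilon-\partial_x$ has modulus

$$\Big|\frac1\varepsilon\int\big(e^{ik\varepsilon y}-1-ik\varepsilon y\big)\,\mu(dy)\Big|\le\frac2\varepsilon\int|k\varepsilon y|^{1+\theta}\,|\mu|(dy)\lesssim\varepsilon^\theta|k|^{1+\theta}.$$

Hence $\|(D_\varepsilon-\partial_x)G(u)\|_{-1}\lesssim\varepsilon^\theta\|G(u)\|_\theta\le C_M\varepsilon^\theta$. $\square$

## 4. Probabilistic tools

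We use two textbook results.

*Kolmogorov's criterion* [7, Theorem I.2.1]. Let $Y$ be a Banach space-valued process on a compact interval, with $\|Y(r)\|_{L^m(\Omega)}\le B$ and $\|Y(r)-Y(r')\|_{L^m(\Omega)}\le B|r-r'|^s$ for some $s\le1$. If $0<s'<s-1/m$, then $Y$ has a version whose $\mathcal C^{s'}$ norm is at most $CB$ in $L^m(\Omega)$. The constant depends only on $m,s,s'$ and the interval.

*Equivalence of moments* [6, Theorem 5.10]. If $P$ is an $L^2$-limit of polynomials of degree at most two in jointly Gaussian variables, then $\|P\|_{L^p(\Omega)}\le C_p\|P\|_{L^2(\Omega)}$.

The first has the following familiar consequence. We write $d=|t-t'|^{1/2}+|x-x'|$.

**Lemma 4.1.** *Let $0<b<a\le\frac12$, and let $X$ be a centred Gaussian field on $[0,T]\times\mathbf T$ with*

$$\mathbb E|X(t,x)|^2\le A^2,\qquad\mathbb E|X(t,x)-X(t',x')|^2\le A^2d^{2a}.$$

*Then $X$ has a continuous version, and $\mathbb E\sup_{t\le T}\|X(t)\|_{\mathcal C^b}\le C_{a,b,T}\,A$.*

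*Proof.* Fix $s\in(b,a)$ and let $Y=X(t)-X(t')$. The $L^2(\Omega)$ norm of $Y(x)-Y(x')$ is at most

$$2A\big(|t-t'|^{a/2}\wedge|x-x'|^a\big)\le2A|t-t'|^{(a-s)/2}|x-x'|^s.$$

As the field is Gaussian, such bounds extend to $L^m(\Omega)$ for every finite $m$, up to a constant. Take $m$ large and apply Kolmogorov's criterion in $x$. The $\mathcal C^b$ norms of $X(t)$ and of $Y$ are then bounded in $L^m(\Omega)$ by $CA$ and $CA|t-t'|^{(a-s)/2}$, respectively. Now apply the criterion in $t$ to the $\mathcal C^b$-valued process $X$. $\square$

Both propositions below rely on the elementary bound

$$\sum_{k\in\mathbf Z}\big(\langle k\rangle^{-2}\wedge r^2\big)\lesssim r\qquad(r\ge0), \tag{4.1}$$

which follows for $r\le1$ by splitting the sum at $|k|=1/r$, and is clear for $r\ge1$.

The components $\psi_\varepsilon^i$ are independent centred Gaussian fields with covariance

$$\mathbb E\,\psi^i_\varepsilon(t,x)\psi^i_\varepsilon(t',x')=\frac1{2\pi}\sum_k\sigma_k^2\,e^{-\lambda_k^\varepsilon|t-t'|}\cos k(x-x'),\qquad\sigma_k^2=\frac{h(\varepsilon|k|)^2}{2\lambda_k^\varepsilon}\lesssim\langle k\rangle^{-2}. \tag{4.2}$$

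Modes with $\lambda_k^\varepsilon=\infty$ have $\sigma_k=0$ and are omitted.

**Proposition 4.2.** *For every $T>0$,*

$$\mathbb E\sup_{t\le T}\Big(\|\psi(t)\|_{\mathcal C^\beta}+\|\psi_\varepsilon(t)\|_{\mathcal C^\beta}+\varepsilon^{-\theta}\|\psi_\varepsilon(t)-\psi(t)\|_{L^\infty}\Big)\le C_T.$$

*Proof.* By (4.2), $\mathbb E|\psi_\varepsilon(t,x)|^2\lesssim1$. Since $\sigma_k^2\lambda_k^\varepsilon\lesssim1$ and $\sigma_k^2k^2\lesssim1$, we also have

$$\mathbb E|\psi_\varepsilon(t,x)-\psi_\varepsilon(t',x')|^2\lesssim\sum_k\sigma_k^2\Big(1\wedge\big(\lambda_k^\varepsilon|t-t'|+k^2|x-x'|^2\big)\Big)\lesssim\sum_k\big(\langle k\rangle^{-2}\wedge d^2\big)\lesssim d.$$

The same bounds hold for $\psi$, which is the case $f=h=1$. Lemma 4.1 with $a=\frac12$ and $b=\beta$ controls the first two terms.

Let $X=\psi_\varepsilon-\psi$. The Itô isometry, (3.1) and the bound $|h(r)-1|\lesssim1\wedge r$ give

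$$\mathbb E|X(t,x)|^2=\frac n{2\pi}\sum_k\int_0^\infty\big|h(\varepsilon|k|)e^{-s\lambda_k^\varepsilon}-e^{-s\lambda_k}\big|^2ds\lesssim\sum_k\frac{1\wedge\varepsilon^2k^2}{\langle k\rangle^2}\lesssim\varepsilon.$$

The increments of $X$ therefore have variance $\lesssim\varepsilon\wedge d\le\varepsilon^{2\theta}d^{1-2\theta}$. Lemma 4.1 with $a=\frac12-\theta$ and $A=C\varepsilon^\theta$ controls the last term. $\square$

**Proposition 4.3.** *Uniformly in $t$, we have $\|\mathcal E_\varepsilon(t)\|_{L^p(\Omega)}\lesssim\varepsilon^\theta$.*

*Proof.* Fix $t$ and set $X_y=\varepsilon^{-1/2}\delta_{\varepsilon y}\psi_\varepsilon(t)$, so that

$$\Xi_\varepsilon(\psi_\varepsilon(t))-\Lambda I=\int\big(\tfrac12X_y\otimes X_y-\Lambda_yI\big)\,\mu(dy).$$

By Minkowski's inequality and Assumption 1.2, it suffices to bound the integrand in $L^p(\Omega;H^{-\theta})$ by $C\varepsilon^\theta(1+y^2)$.

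Fix $y$. By (4.2), the components of $X_y$ are independent stationary Gaussian fields on $\mathbf T$ with covariance

$$\Gamma(x)=\frac1{2\pi}\sum_k\gamma_ke^{ikx},\qquad0\le\gamma_k=\frac2\varepsilon(1-\cos\varepsilon ky)\,\sigma_k^2\lesssim\frac1\varepsilon\big(\langle k\rangle^{-2}\wedge\varepsilon^2y^2\big).$$

Thus (4.1) and Parseval's identity give

$$\Gamma(0)\lesssim|y|,\qquad\int_{\mathbf T}\Gamma^2=\frac1{2\pi}\sum_k\gamma_k^2\le\Gamma(0)\sup_k\gamma_k\lesssim\varepsilon|y|^3. \tag{4.3}$$

*Step 1: the fluctuation.* Let $Z$ be the $(i,j)$ entry of $X_y\otimes X_y-\Gamma(0)I$. By Wick's formula,

$$\mathbb E\,Z(x)Z(x')=(1+\mathbf 1_{i=j})\,\Gamma(x-x')^2.$$

Hence, by (4.3),

$$\mathbb E|\hat Z(k)|^2\le2\int_{\mathbf T}\Gamma^2\lesssim\varepsilon|y|^3,\qquad\sum_k\mathbb E|\hat Z(k)|^2\le4\pi\Gamma(0)^2\lesssim y^2.$$

We apply the triangle inequality in $L^{p/2}(\Omega)$ and the equivalence of moments. Using the first bound above for $|k|\le1/\varepsilon$ and the second for $|k|>1/\varepsilon$, we get

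$$\begin{aligned}\big(\mathbb E\|Z\|_{-\theta}^p\big)^{2/p}&\lesssim\sum_k\langle k\rangle^{-2\theta}\,\mathbb E|\hat Z(k)|^2\\&\lesssim\varepsilon|y|^3\sum_{|k|\le1/\varepsilon}\langle k\rangle^{-2\theta}+\varepsilon^{2\theta}y^2\lesssim\varepsilon^{2\theta}(|y|^3+y^2).\end{aligned}$$

The last inequality uses $2\theta<1$.

*Step 2: the mean.* It remains to show that $|\frac12\Gamma(0)-\Lambda_y|\lesssim\varepsilon y^2$. We have

$$\frac12\Gamma(0)=\frac1{2\pi\varepsilon}\sum_{k\ge1}\frac{(1-\cos\varepsilon ky)\,h(\varepsilon k)^2}{1+\nu k^2f(\varepsilon k)}.$$

Since $f\ge q$, deleting the $1$ in the denominator changes the right-hand side by at most

$$C\sum_{k\ge1}\varepsilon^{-1}(\varepsilon ky)^2k^{-4}\lesssim\varepsilon y^2.$$

What remains is the Riemann sum $\sum_{k\ge1}\varepsilon\,\Phi(\varepsilon k)$ for the integral $\Lambda_y=\int_0^\infty\Phi$, where

$$\Phi(r)=\frac{y^2}{2\pi\nu}\,\chi(yr)\,\frac{h(r)^2}{f(r)},\qquad\chi(r)=\frac{1-\cos r}{r^2}.$$

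The sum differs from the integral by at most $\varepsilon$ times the total variation of $\Phi$. The function $\chi$ is smooth with $\chi'(r)=O(r^{-2})$ at infinity, so the supremum and total variation of $r\mapsto\chi(yr)$ are bounded uniformly in $y$. Both quantities are also finite for $h^2/f$, by Assumptions 1.1 and 1.3. The total variation of $\Phi$ is therefore $\lesssim y^2$, as required. $\square$

## 5. Convergence of the approximations

The last step is pathwise. Recall the definition (2.6) of $M_\varepsilon(T)$.

**Proposition 5.1.** *For every $M>0$ there are deterministic constants $C_M$ and $\varepsilon_0(M)>0$ with the following property. If $\varepsilon\le\varepsilon_0(M)$, $T<\tau_*$ and $M_\varepsilon(T)\le M$, then $u_\varepsilon$ exists on $[0,T]$ and*

$$\sup_{t\le T}\|v_\varepsilon(t)-\bar v(t)\|_\alpha\le C_M\,\varepsilon^\theta.$$

*Proof.* We first bound the limit on $[0,T]$. By (2.3), $\|N(\bar u)\|_{-1}\le C_M$, so (2.2) and (3.2) give $\|\bar v\|_\alpha\le C_M$. By Lemma 3.1, $\bar u=\psi+\bar v$ is then bounded in $\mathcal C^\beta$, and $G(\bar u)$ is bounded in $H^\theta$. Consequently

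$$\|N(\bar u)\|_{\theta-1}\le C_M. \tag{5.1}$$

Write $v_\varepsilon-\bar v=(S_\varepsilon-S)v_0+\varrho$, where

$$\varrho=(S_\varepsilon-S)*N(\bar u)+S_\varepsilon*\big(N_\varepsilon(u_\varepsilon)-N(\bar u)\big). \tag{5.2}$$

By (3.3), $\|(S_\varepsilon-S)v_0\|_\alpha\le C_M\varepsilon^\theta$ at all times, so only $\varrho$ remains to be estimated. It is continuous in $H^\alpha$ as long as $u_\varepsilon$ exists, and $\varrho(0)=0$.

Let $T'\le T$ be any time such that $u_\varepsilon$ exists and $\|\varrho\|_\alpha\le1$ on $[0,T']$. On this interval,

$$\|v_\varepsilon\|_\alpha\le C_M,\qquad\|u_\varepsilon-\bar u\|_{L^\infty}\le C_M\big(\varepsilon^\theta+\|\varrho\|_\alpha\big).$$

Proposition 3.3, with $\phi=\psi_\varepsilon$ and $v=v_\varepsilon$, together with (2.3) gives

$$\begin{aligned}\|N_\varepsilon(u_\varepsilon)-N(\bar u)\|_{-1}&\le\|N_\varepsilon(u_\varepsilon)-N(u_\varepsilon)\|_{-1}+\|N(u_\varepsilon)-N(\bar u)\|_{-1}\\&\le C_M\big(\varepsilon^\theta+\mathcal E_\varepsilon+\|\varrho\|_\alpha\big).\end{aligned}$$

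We estimate the first term of (5.2) by (3.3) and (5.1), and the second by (3.2) and the last display. For $t\le T'$, this yields

$$\begin{aligned}\|\varrho(t)\|_\alpha&\le C_M\int_0^t(t-s)^{-\eta}\big(\varepsilon^\theta+\mathcal E_\varepsilon(s)+\|\varrho(s)\|_\alpha\big)\,ds\\&\le B\varepsilon^\theta+B\int_0^t(t-s)^{-\eta}\|\varrho(s)\|_\alpha\,ds,\end{aligned}$$

with a constant $B=B(M)$ independent of $T'$. The second line uses Hölder's inequality, the bound $\|\mathcal E_\varepsilon\|_{L^p(0,T)}\le M\varepsilon^\theta$, and $\eta p/(p-1)<1$.

Choose $\ell=\ell(M)>0$ so that $B\int_0^\infty s^{-\eta}e^{-\ell s}ds\le\frac12$. The finite number $m=\sup_{t\le T'}e^{-\ell t}\|\varrho(t)\|_\alpha$ then satisfies $m\le B\varepsilon^\theta+\frac m2$. Since $T'\le M$,

$$\sup_{t\le T'}\|\varrho(t)\|_\alpha\le2Be^{\ell M}\varepsilon^\theta. \tag{5.3}$$

Take $\varepsilon_0(M)$ so small that the right-hand side is at most $\frac12$. By continuity, $\|\varrho\|_\alpha$ cannot reach $1$ at any time $t\le T$ at which $u_\varepsilon$ exists, because the first such time would contradict (5.3). Hence $v_\varepsilon$ stays bounded in $H^\alpha$, the solution exists on all of $[0,T]$, and (5.3) holds with $T'=T$. $\square$
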